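\documentclass[aps,prd,showkeys,onecolumn,notitlepage,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\vk}{{\bf v}\!\cdot\!\hat{\bf k}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Viscous corrections to bottom quark drag and diffusion at leading order\\ with non-equilibrium screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first-order shear and bulk viscous corrections to the drag vector and the momentum diffusion tensor of a heavy quark are derived at leading order in the QCD coupling. The quark velocity, its direction and the momentum profile of the viscous distribution function are arbitrary. The exchanged gluon is screened by the viscous medium itself. For a slow quark the corrections are found in closed form, including the constant under the Coulomb logarithm. The usual fixed Debye mass gives this constant incorrectly, by a factor of 13 for the violation of the Einstein relation with a Chapman-Enskog distribution. For a moving quark, the logarithmic terms of all six shear structures are found in closed form. Four structures are infrared finite. The two that describe transverse diffusion contain a further logarithm from chromomagnetic fields, which dominates at relativistic velocities and whose accompanying constant is not perturbative.
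\end{abstract}

\keywords{Bottom quark, Momentum diffusion tensor, Shear and bulk viscosity, Hard loop screening, Einstein relation.}
\maketitle

\section{Introduction}

Collisions of heavy nuclei at RHIC and the LHC produce a quark-gluon plasma (QGP) that expands as a viscous fluid. Its quarks and gluons are therefore not in exact local equilibrium. Charm and bottom quarks are formed early and cross this medium throughout its evolution. Their motion is commonly described by a Fokker-Planck equation with drag and diffusion coefficients~\cite{Svetitsky}. In equilibrium these coefficients are known at complete leading order in the coupling, that is, with the constant under the Coulomb logarithm~\cite{BT,MT,DS}. For a slow quark the next order is known as well~\cite{CM}.

Less is known in a viscous medium. Shaikh, Dash and Nandi~\cite{SDN} computed numerically the first-order shear and bulk corrections to three scalar coefficients of the bottom quark, with collisional and radiative processes, following studies of charm~\cite{Kurian,Shaikh21}. Naik \textit{et al.}~\cite{Naik} have since used second-order distribution functions. The additional tensor structures of an anisotropic medium were studied for heavy quarks in Ref.~\cite{Kumar} and for jets in Ref.~\cite{DMN}, and anisotropic diffusion was extracted from kinetic theory simulations in Ref.~\cite{Bog}. All these works screen the exchanged gluon isotropically. However, shear stress changes the gluon self-energy at the same order as it changes the distribution of scatterers, so part of the leading-order answer is missing from them.

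Anisotropic screening has been treated for the deformed distribution of Romatschke and Strickland~\cite{RS03}. With it, the collisional energy loss, which is the component of the drag along the velocity, was computed at leading order in Ref.~\cite{RS04}. Cai, Guo and Wang~\cite{CGW} recently revisited this quantity at first order in the anisotropy. For diffusion, Romatschke~\cite{Rom} and Baier and Mehtar-Tani~\cite{BMT} obtained leading logarithms for motion perpendicular to the anisotropy axis, and found an ``anomalous'' logarithm due to unstable modes. Both used the equilibrium fluctuation-dissipation relation. Hauksson, Jeon and Gale~\cite{HJG} pointed out that this relation fails in an anisotropic plasma, and evaluated the soft broadening kernel of a jet numerically without it. The static non-equilibrium correlator is also known from the quarkonium potential~\cite{BLV,DGS}.

In this work we treat hard and soft scattering together, with no fluctuation-dissipation assumption. To our knowledge, the following results are new.
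\begin{enumerate}
\item The leading-order shear correction to the whole diffusion tensor and the whole drag vector, for any velocity and any viscous profile, Eqs.~(\ref{dA}) and (\ref{dB}).
\item The closed form of the diffusion tensor of a slow quark beyond the logarithm, Eq.~(\ref{slowB}), and the resulting violation of the Einstein relation, Eq.~(\ref{CE}).
\item The Coulomb and magnetic logarithms of the diffusion tensor at any velocity, Eqs.~(\ref{LLB}) and (\ref{LLT}).
\end{enumerate}
For the Chapman-Enskog profile, the longitudinal drag is the quantity studied in Refs.~\cite{RS04,CGW}. We claim no priority for it and have not compared it term by term with those works. We do not compute gluon radiation, which is subleading for $\gamma v\ll1/g$~\cite{MT}.

Section~\ref{Formalism} sets up the scattering rate and the viscous medium. Section~\ref{Results} gives the shear and bulk corrections and their effect on the energy loss. Section~\ref{Conclusion} summarizes the results and their limits.

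\medskip
\noindent{\bf Notations and conventions}: The metric is $\mathrm{diag}(1,-1,-1,-1)$. Three-vectors refer to the fluid rest frame, and a star marks the rest frame of the heavy quark. The quark has mass $M$ and four-velocity $U=\gamma(1,{\bf v})$. The index $a$ runs over gluons ($w_g=2N_c$, $\sigma_g=1$) and massless quarks together with antiquarks ($w_q=2N_f$, $\sigma_q=-1$). We write $\tilde f=1+\sigma_af$ and $\int_{\bf k}=\int d^3k/(2\pi)^3$. The equilibrium Debye mass is $m$, and
\begin{equation}
\C=\frac{g^2C_Fm^2}{8\pi}.
\end{equation}
``Leading order'' means that $M\to\infty$ and then $g\to0$ at fixed $v$, with all terms kept that are not suppressed by a power of $g$.

\section{Formalism}\label{Formalism}

\subsection{Heavy quark transport coefficients}

The drag vector $A_i$ and the diffusion tensor $B_{ij}$ enter the Fokker-Planck equation as
\begin{equation}
\frac{\partial f_Q}{\partial t}=\frac{\partial}{\partial p_i}\Big[A_if_Q+\frac{\partial}{\partial p_j}(B_{ij}f_Q)\Big],\qquad
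A_i=-\frac{F^i}{\gamma},\qquad B_{ij}=\frac{\kappa^{ij}}{2\gamma}.
\end{equation}
Here $F^\mu$ and $\kappa^{\mu\nu}$ are the first and second moments of the momentum $Q^\mu$ received by the quark per unit proper time.

In its own frame the quark is a static colour source. A parton of momentum $K$ has energy $k_*=U\cdot K$ and direction $n=K/k_*-U$, and it scatters elastically through an angle $\theta$ into the direction $n'$. From now on let $s=\sin^2(\theta/2)$ and $t=-Q^2=4k_*^2s$. Our starting point is the leading-order kinetic theory rate~\cite{AMY} with the heavy quark matrix elements of Ref.~\cite{MT},
\begin{equation}\label{rate}
d\Gamma=\frac{g^4C_F}{4\pi^2}\sum_aw_a\frac{d^3k_*}{(2\pi)^3}\,d\Omega'\,k_*^2\,f\tilde f'\times
\begin{cases}h_a(s)/t^2,&t\gg m^2,\\[2pt] |U\cdot G\cdot K|^2/k_*^2,&t\ll T^2,\end{cases}
\end{equation}
where $f'$ is the final-state occupancy, $h_q=1-s$ and $h_g=1-2s+2s^2$. The retarded propagator $G=(t+\Pi)^{-1}$ acts on the three-dimensional space orthogonal to $Q$. On this space the hard loop self-energy for an arbitrary distribution is~\cite{MrT}
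\begin{equation}\label{Pi}
\Pi^{\mu\nu}=g^2\sum_aw_a\int_{\bf k}\frac{f}{k}\left[g^{\mu\nu}-\frac{t\,K^\mu K^\nu}{(K\cdot Q+i0)^2}\right].
\end{equation}
The two forms in Eq.~(\ref{rate}) agree for $m^2\ll t\ll T^2$. Following the method of Ref.~\cite{BT}, we divide the integrals at a scale $t=\mu^2$ in this window and drop powers of $\mu/T$ and $m/\mu$.

\subsubsection{Hard scattering}

For $t>\mu^2$ we have $Q=k_*(n-n')$. Let $\Delta^{\mu\nu}=U^\mu U^\nu-g^{\mu\nu}$. Averaging over the azimuth of $n'$ about $n$ gives
\begin{equation}
d\Omega'\to4\pi\,ds,\qquad n-n'\to2s\,n,\qquad (n-n')(n-n')\to4s^2\,nn+2s(1-s)(\Delta-nn).
\end{equation}
The two integrals over $s$ that occur are
\begin{equation}
\int_{\mu^2/4k_*^2}^1\frac{h_a}{s}\,ds=\Lg-1,\qquad \int_0^1h_a\,ds=H_a,
\end{equation}
with $\Lg=\ln(4k_*^2/\mu^2)$, $H_q=1/2$ and $H_g=2/3$. In the force, the term $\sigma_aff'$ cancels because $Q$ is odd under $n\leftrightarrow n'$. Hence
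\begin{equation}\label{Fh}
F^\mu_{\rm hard}=\frac{g^4C_F}{8\pi}\sum_aw_a\int_{\bf k}\frac fk\,n^\mu(\Lg-1).
\end{equation}
In the second moment we symmetrize in $n\leftrightarrow n'$ and use the identity
$f\tilde f'+f'\tilde f=f\tilde f+f'\tilde f'-\sigma_a(f-f')^2$. This gives
\begin{align}
\kappa^{\mu\nu}_{\rm hard}&=\frac{g^4C_F}{8\pi}\sum_aw_a\int_{\bf k}\frac{k_*}{k}f\tilde f\,
\Big[(\Delta^{\mu\nu}-n^\mu n^\nu)(\Lg-1-H_a)+2H_an^\mu n^\nu\Big]+R^{\mu\nu},\label{Kh}\\
R^{\mu\nu}&=-\frac{g^4C_F}{128\pi^2}\sum_aw_a\sigma_a\int_{{\bf k}_*}\int d\Omega'\,\frac{h_a(s)}{s^2}\,(f-f')^2\,(n-n')^\mu(n-n')^\nu .\label{R}
\end{align}
The angular integrand of $R^{\mu\nu}$ is bounded as $s\to0$, so this term needs neither screening nor a cutoff.

\subsubsection{Soft scattering}

For $t<\mu^2$ we expand about the mean of the initial and final parton momenta. Then $f\tilde f'\to f\tilde f+\frac12{\bf q}_*\cdot\partial f/\partial{\bf k}_*$ and $k_*^2d\Omega'\to d^3q_*\,\delta({\bf n}\cdot{\bf q}_*)$. The first term is even in $Q$ and determines $\kappa^{\mu\nu}$. The second is odd and determines $F^\mu$. An integration by parts along ${\bf q}_*$ in Eq.~(\ref{Pi}) shows that
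\begin{equation}
\im\Pi^{\mu\nu}=-\pi g^2\sum_aw_a\int_{{\bf k}_*}\frac{K^\mu K^\nu}{k_*^2}\,\delta({\bf n}\cdot{\bf q}_*)\;{\bf q}_*\cdot\frac{\partial f}{\partial{\bf k}_*}.
\end{equation}
With $V=GU$ and $\im(U\cdot G\cdot U)=-V\cdot\im\Pi\cdot V^*$, we obtain
\begin{align}
F^\mu_{\rm soft}&=g^2C_F\int_{{\bf q}_*}Q^\mu\,\im(U\cdot G\cdot U),\qquad
\kappa^{\mu\nu}_{\rm soft}=g^2C_F\int_{{\bf q}_*}Q^\mu Q^\nu\;V\cdot N\cdot V^*,\label{soft}\\
N^{\mu\nu}&=g^2\sum_aw_a\int_{\bf k}\frac{f\tilde f}{k}\,K^\mu K^\nu\,2\pi\delta(K\cdot Q).\label{N}
\end{align}
These agree with the real-time expressions of Ref.~\cite{HJG}. Out of equilibrium the noise $N$ and the response $\Pi$ are independent.

\subsection{Distribution functions and screening in a viscous medium}

Let $y=k/T$ and $f^0_a=(\lambda_a^{-1}e^y-\sigma_a)^{-1}$. Weakly coupled QCD has $\lambda_a=1$. Allowing $\lambda_a\le1$ also covers the effective fugacity distributions~\cite{EQPM} used in Ref.~\cite{SDN}. We define $S_{ij}=\pi_{ij}/(\epsilon+P)$, where $\pi_{ij}$ is the traceless part of the stress tensor. Contractions with unit vectors are written as $S_{kk}=S_{ij}\hat k_i\hat k_j$, $S_{vv}=S_{ij}\hat v_i\hat v_j$, and so on. The general first-order viscous correction is
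\begin{equation}\label{df}
\delta f_a=f_a^0\tilde f_a^0\,\big[\chi_a(y)\,S_{kk}+\psi_a(y)\big],
\end{equation}
where $\psi_a$ is proportional to the bulk pressure. We take $\chi_a$ and $\psi_a$ to be smooth and polynomially bounded, and $O(y)$ at small $y$ for gluons when $\lambda_g=1$. For $\lambda_a=1$, the Chapman-Enskog (CE) form of Ref.~\cite{SDN} is $\chi=5y/2$, while Grad's form has $\chi\propto y^2$.

We use the normalized average
\begin{equation}
\av{X}=\frac{g^2}{m^2T}\sum_aw_a\int_{\bf k}f^0_a\tilde f^0_a\,X,\qquad \av1=1.
\end{equation}
Since $d(f^0\tilde f^0)/dy=-(1+2\sigma_af^0)f^0\tilde f^0$, integration by parts gives
\begin{equation}\label{parts}
\av{(1+2\sigma_af^0)X}=\av{2X/y+dX/dy}.
\end{equation}
By Eqs.~(\ref{Pi}) and (\ref{N}), shear enters the response and the noise through one number each:
\begin{equation}\label{bc}
b=\av{2\chi/y},\qquad c=\av{(1+2\sigma_af^0)\chi}=\av{2\chi/y+\chi'}.
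\end{equation}
For the CE profile, $b=5$ and $c=15/2$.

Write $Q=q\,(x,\hat{\bf q})$, so that $x={\bf v}\cdot\hat{\bf q}$ and $t=q^2(1-x^2)$. As a basis orthogonal to $Q$ we take $e_0=(1,x\hat{\bf q})/\sqrt{1-x^2}$, the spatial unit vector $e_1$ along ${\bf v}-x\hat{\bf q}$, and $e_2=\hat{\bf q}\times e_1$. The projections $u_I=U\cdot e_I/\gamma$ are
\begin{equation}
u_0=\sqrt{1-x^2},\qquad u_1=-\sqrt{v^2-x^2},\qquad u_2=0 .
\end{equation}
Components are defined by $\Pi^{\mu\nu}=\sum\Pi^{IJ}e_I^\mu e_J^\nu$, and we put $N^{IJ}=\pi m^2T(1-x^2)\,\nu^{IJ}/q$. In equilibrium $\nu=\mathrm{diag}(1,\frac12,\frac12)$, and the eigenvalues of $\Pi^\mu{}_\nu$ on $e_0$ and $e_{1}$ are
\begin{equation}
\Pi_0=m^2(1-x^2)(1-x\Theta),\qquad \Pi_1=\tfrac12(m^2-\Pi_0),\qquad \Theta=\artanh x-\tfrac{i\pi}2 .
\end{equation}
Because $u_2=0$, only $I,J\in\{0,1\}$ contribute at first order. Appendix~\ref{AppA} gives the shear corrections
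\begin{align}
\delta\Pi^{00}&=\tfrac12bm^2(1-x^2)\,S_{qq}W_0', &\delta\nu^{00}&=c\,S_{qq}P_2(x),\nonumber\\
\delta\Pi^{01}&=\tfrac12bm^2(1-x^2)\,S_{q1}W_1', &\delta\nu^{01}&=c\,S_{q1}\,x\sqrt{1-x^2},\label{dPi}\\
\delta\Pi^{11}&=\tfrac12\delta\Pi^{00}+\tfrac1{16}bm^2(1-x^2)(S_{11}-S_{22})W_2',
&\delta\nu^{11}&=\tfrac12\delta\nu^{00}+\tfrac c8(1-x^2)(S_{11}-S_{22}).\nonumber
\end{align}
Here $P_2$ is the Legendre polynomial, the subscripts 1 and 2 on $S$ refer to $e_1$ and $e_2$, and
\begin{align}
W_0&=(1-x^2)\big[P_2(x)\Theta-\tfrac32x\big],\nonumber\\
W_1&=\sqrt{1-x^2}\,\big[x(1-x^2)\Theta+x^2-\tfrac23\big],\label{W}\\
W_2&=(1-x^2)^2\Theta+\tfrac53x-x^3 .\nonumber
\end{align}
At small $x$, $W_0'=-2(1+i\pi x)+O(x^2)$, $W_1'=-i\pi/2+O(x)$ and $W_2'=8/3+O(x)$. Therefore
\begin{gather}
\Pi_0\simeq m^2\big(1+\tfrac{i\pi}{2}x\big),\qquad \Pi_1\simeq-\tfrac{i\pi}{4}m^2x,\nonumber\\
\delta\Pi^{00}\simeq-bm^2S_{qq}(1+i\pi x),\qquad
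\delta\Pi^{01}\simeq-\tfrac{i\pi}{4}bm^2S_{q1},\qquad
\delta\Pi^{11}\simeq\tfrac13bm^2(S_{11}-S_{qq}).\label{smallx}
\end{gather}
Shear thus makes the Debye mass depend on direction, mixes electric and magnetic fields, and gives static magnetic fields a squared mass of either sign.

\section{Results and discussions}\label{Results}

\subsection{Shear viscous correction to drag and diffusion}

\subsubsection{Arbitrary velocity}

We linearize Eq.~(\ref{soft}) with $\delta G=-G\,\delta\Pi\,G$. In components,
\begin{equation}
V\cdot e_I=\frac{\gamma u_I}{t+\Pi_I},\qquad
\delta V\cdot e_I=-\frac{e_I\cdot e_I}{t+\Pi_I}\sum_J\delta\Pi^{IJ}\,V\cdot e_J .
\end{equation}
The measure is $d^3q_*=d^3q/\gamma=\sqrt t\,dt\,d\Omega_q/[2\gamma(1-x^2)^{3/2}]$. The self-energies depend only on angles, so the integral over $t$ can be done by partial fractions. Let $\Phi(Z)=Z\ln(\mu^2/Z)$, and denote its divided differences by $\Phi[Z_1,Z_2]=[\Phi(Z_1)-\Phi(Z_2)]/(Z_1-Z_2)$ and $\Phi[Z_1,Z_2,Z_3]=(\Phi[Z_1,Z_2]-\Phi[Z_2,Z_3])/(Z_1-Z_3)$. Limits are understood at equal arguments. For $\mu\gg m$,
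\begin{equation}\label{radial}
\int_0^{\mu^2}\!\!\frac{t\,dt}{(t+Z_1)(t+Z_2)}=\Phi[Z_1,Z_2],\qquad
\int_0^{\mu^2}\!\!\frac{t\,dt}{(t+Z_1)(t+Z_2)(t+Z_3)}=-\Phi[Z_1,Z_2,Z_3].
\end{equation}
In the hard terms $k_*=\gamma k(1-\vk)$, and we need the kernels
\begin{align}
a_i&\equiv-\frac{n^i}{\gamma}=v_i-\frac{(1-v^2)\hat k_i}{1-\vk},\nonumber\\
d_{ij}&\equiv(1-\vk)(\Delta^{ij}-n^in^j)=(1-\vk)\delta_{ij}+\hat k_iv_j+v_i\hat k_j-\frac{(1-v^2)\hat k_i\hat k_j}{1-\vk}.\label{kernels}
\end{align}
The second is the relativistic Landau kernel~\cite{BB}. Adding the variations of Eqs.~(\ref{Fh}), (\ref{Kh}) and (\ref{soft}), we find
\begin{align}
\delta A_i={}&\frac{\C}{2}\av{\frac{2\chi}{y}\,S_{kk}\,a_i\,(\Lg-1)}
+\frac{2\C}{\pi m^2}\int\frac{d\Omega_q}{4\pi}\frac{\hat q_i}{(1-x^2)^2}\,
\im\sum_{I,J}u_Iu_J\,\delta\Pi^{IJ}\,\Phi[\Pi_I,\Pi_J],\label{dA}\\
\delta B_{ij}={}&\frac{\C T}{2}\av{(1+2\sigma_af^0)\,\chi\,S_{kk}\Big[d_{ij}(\Lg-1-H_a)+2H_a\gamma^2(1-\vk)\,a_ia_j\Big]}+\frac{\delta R^{ij}}{2\gamma}\nonumber\\
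&+\C T\int\frac{d\Omega_q}{4\pi}\frac{\hat q_i\hat q_j}{1-x^2}\,
\re\sum_{I,J}u_Iu_J\Big\{\delta\nu^{IJ}\,\Phi[\Pi_I,\Pi_J^*]+\rho_I\,\delta\Pi^{IJ}\,\Phi[\Pi_I,\Pi_I^*,\Pi_J]\Big\}.\label{dB}
\end{align}
Here $\rho_I=2(e_I\cdot e_I)\nu^{II}$, that is, $\rho_0=2$ and $\rho_1=-1$. The term $\delta R$ is Eq.~(\ref{R}) with $(f-f')^2$ replaced by $2(f^0-f^{0\prime})(\delta f-\delta f')$. The scale $\mu$ cancels because the two rates in Eq.~(\ref{rate}) agree at $t\sim\mu^2$. The soft integrands are trigonometric polynomials in the azimuth about ${\bf v}$, so each soft term is a one-dimensional integral of elementary functions.

Let $\parallel$ denote the direction of ${\bf v}$, let $\alpha,\beta$ denote transverse directions, and put $\hat S_{\alpha\beta}=S_{\alpha\beta}+\frac12S_{vv}\delta_{\alpha\beta}$. Rotations about ${\bf v}$ and reflections leave six structures:
\begin{equation}\label{six}
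\delta A_\parallel,\ \delta B_{\parallel\parallel},\ \delta B_{\alpha\alpha}\propto S_{vv};\qquad
\delta A_\alpha,\ \delta B_{\alpha\parallel}\propto S_{\alpha v};\qquad
\text{traceless part of }\delta B_{\alpha\beta}\propto\hat S_{\alpha\beta}.
\end{equation}
The coefficients of Ref.~\cite{SDN} are the first three, namely $A=A_\parallel/p$, $B_1=B_{\parallel\parallel}$ and $B_0=B_{\alpha\alpha}/2$. In Bjorken flow, their shear corrections for motion across the beam are thus $-1/2$ times those for motion along it.

\subsubsection{Slow bottom quark}

A thermalized bottom quark has $v\sim\sqrt{T/M}$, so the limit $v\to0$ is of particular interest. Put $l=\ln(\mu^2/m^2)$ and $\Lg_0=\ln(4k^2/\mu^2)$. In equilibrium, Eqs.~(\ref{Kh}) and (\ref{soft}) give $B_{ij}=B\delta_{ij}$ with
\begin{equation}\label{eq}
B=\tfrac13\C T\big[\av{\Lg_0-1}+l-1\big]=\tfrac23\C T\Lambda,\qquad \Lambda=\av{\ln\frac{2k}{m}}-1 .
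\end{equation}
For $\lambda_a=1$,
\begin{equation}
\Lambda=\ln\frac{2T}{m}+\frac12-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}+\frac{N_f\ln2}{2N_c+N_f},
\end{equation}
so $\kappa=2B$ reproduces the known result~\cite{MT,CM}. The equilibrium drag is $A_i=Bv_i/T$. For the shear terms we use $\int\frac{d\Omega}{4\pi}\hat k_i\hat k_jS_{kk}=\frac2{15}S_{ij}$.

\textit{Diffusion.} At $v=0$ we have $f^0=f^{0\prime}$, hence $\delta R=0$. In the soft term only $I=J=0$ survives, with $\delta\nu^{00}=-cS_{qq}/2$, $\Phi[m^2,m^2]=l-1$ and $\Phi[m^2,m^2,m^2]=-1/(2m^2)$. Equation~(\ref{dB}) gives
\begin{equation}\label{Bparts}
\delta B_{ij}^{\rm hard}=-\frac{\C T}{15}S_{ij}\av{(1+2\sigma_af^0)\,\chi\,(\Lg_0-1-3H_a)},\qquad
\delta B_{ij}^{\rm soft}=-\frac{\C T}{15}S_{ij}\big[c\,(l-1)-2b\big].
\end{equation}
The scale $\mu$ cancels by Eq.~(\ref{bc}). Using Eq.~(\ref{parts}), we obtain
\begin{equation}\label{slowB}
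\boxed{\;\delta B_{ij}=-\frac{2\C T}{15}\,S_{ij}\left[\av{\Big(\frac{2\chi}{y}+\chi'\Big)\Big(\ln\frac{2k}{m}-1-\frac32H_a\Big)}-\frac b2\right].\;}
\end{equation}

\textit{Drag.} To first order in $v$, $a_i=-\hat k_i+v_i-\hat k_i\,\vk$ and $\Lg=\Lg_0-2\,\vk$. Therefore
\begin{equation}
\delta A_i^{\rm hard}=-\frac{\C}{15}S_{ij}v_j\av{\frac{2\chi}{y}(\Lg_0-3)}.
\end{equation}
In the soft term, $\Phi[\Pi_0,\Pi_0]\simeq l-1-i\pi x/2$, $\Phi[\Pi_0,\Pi_1]\simeq l$ and $-u_1S_{q1}=\hat q_iS_{ij}v_j-xS_{qq}$. The term $I=J=1$ is $O(v^2)$. With Eq.~(\ref{smallx}),
\begin{equation}
\im\sum_{I,J}u_Iu_J\,\delta\Pi^{IJ}\Phi[\Pi_I,\Pi_J]
=\pi bm^2\Big[-xS_{qq}\Big(l-\frac32\Big)+\frac l2\big(\hat q_iS_{ij}v_j-xS_{qq}\big)\Big]+O(v^2).
\end{equation}
The angular average of $\hat q_i$ times the bracket is $S_{ij}v_j\,[-\frac2{15}(l-\frac32)+\frac l{10}]$. Thus
\begin{equation}\label{Asoft}
\delta A_i^{\rm soft}=-\frac{\C}{15}S_{ij}v_j\;b\,(l-6).
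\end{equation}
Again $\mu$ cancels, and
\begin{equation}\label{slowA}
\boxed{\;\delta A_i=-\frac{2\C}{15}\,S_{ij}v_j\av{\frac{2\chi}{y}\Big(\ln\frac{2k}{m}-\frac92\Big)}+O(v^2).\;}
\end{equation}

\textit{Einstein relation.} Write $A_i=\Gamma_{ij}v_j$ and define $T^{\rm eff}$ by $B_{ij}=T^{\rm eff}_{ik}\Gamma_{kj}$. In equilibrium $\Gamma_{ij}=\Gamma\delta_{ij}$ and $T^{\rm eff}_{ij}=T\delta_{ij}$. For the CE profile with $\lambda_a=1$ and $N_c=N_f=3$, gluons carry the weight $2/3$ in the average. Then $\av{H_a}=11/18$ and $\Lambda\simeq\ln(2T/m)-0.416$, and we find
\begin{equation}\label{CE}
\frac{\delta B_{ij}}{B}=-\frac32\Big(1-\frac{5}{4\Lambda}\Big)S_{ij},\qquad
\frac{\delta\Gamma_{ij}}{\Gamma}=-\Big(1-\frac{7}{2\Lambda}\Big)S_{ij},\qquad
\frac{\delta T^{\rm eff}_{ij}}{T}=-\Big(\frac12+\frac{13}{8\Lambda}\Big)S_{ij}.
\end{equation}
The ratio of noise to friction is therefore largest along the direction of lowest pressure, for every $\Lambda>0$.

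We can compare this with the prescription $1/t\to1/(t+m^2)$ of Ref.~\cite{SDN}, taken in the same limit. It amounts to setting $\Pi_I=m^2$ in the arguments of $\Phi$ and dropping the terms with $\rho_I$. This leaves Eq.~(\ref{eq}) unchanged, but it removes the term $-2b$ from Eq.~(\ref{Bparts}) and turns $l-6$ into $l-1$ in Eq.~(\ref{Asoft}). The three constants in Eq.~(\ref{CE}) change as follows.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
Screening & $\delta B$ & $\delta\Gamma$ & $\delta T^{\rm eff}$\\ \hline
Fixed Debye mass & $7/12$ & $1$ & $1/8$\\
Viscous self-energy & $5/4$ & $7/2$ & $13/8$\\
\hline\hline
\end{tabular}
\end{center}
A prescription that is exact at leading order for a slow quark in equilibrium thus fails at the same order under shear. It gives the opposite sign to the leading-order diffusion correction for $7/12<\Lambda<5/4$, and to the drag correction for $1<\Lambda<7/2$.

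\subsubsection{Logarithms for a moving quark}

\textit{Coulomb logarithm.} Since Eqs.~(\ref{dA}) and (\ref{dB}) do not depend on $\mu$, we may set $\mu=m$ in them. The logarithm $L=\ln(T/m)$ then comes only from $\Lg\to2L$ in the hard terms. The angular averages are done in Appendix~\ref{AppB} in terms of
\begin{equation}\label{DE}
D=\frac1{v^2}-\frac{1-v^2}{v^3}\artanh v,\qquad E=\frac{D-2/3}{v^2}.
\end{equation}
The pair $(D,E)$ goes from $(2/3,\,2/15)$ at $v=0$ to $(1,\,1/3)$ at $v=1$.

\textit{Magnetic logarithm.} For $0<v<1$ the soft integrands can be singular only at $x=0$, where $\Pi_1$ vanishes. By Eq.~(\ref{radial}), a term with at most two magnetic propagators grows no faster than $\ln(1/|x|)$ and is integrable. The only other term is the last one in Eq.~(\ref{dB}) with $I=J=1$. With $\Pi_1\simeq-i\varpi$ and $\varpi=\pi m^2x/4$,
\begin{equation}\label{sing}
-\re\Phi[\Pi_1,\Pi_1^*,\Pi_1]\simeq\int_0^\infty\frac{t^2\,dt}{(t^2+\varpi^2)^2}=\frac{\pi}{4|\varpi|}=\frac{1}{m^2|x|}.
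\end{equation}
A factor $\hat q_\parallel=x/v$ removes this singularity. Hence $\delta A_\parallel$, $\delta A_\alpha$, $\delta B_{\parallel\parallel}$ and $\delta B_{\alpha\parallel}$ are finite, and Eqs.~(\ref{dA}) and (\ref{dB}) give them at complete leading order.

The transverse block $\delta B_{\alpha\beta}$ diverges logarithmically through modes with $t\sim m^2|x|$. The hard loop description ends at the nonperturbative magnetic scale $q_m\sim g^2T$~\cite{Linde}, so we restrict the integral to $t>q_m^2$. Equation~(\ref{sing}) then holds for $|x|\gg q_m^2/m^2$ and saturates below that. For $v\gg q_m^2/m^2$,
\begin{equation}
\int\frac{d\Omega_q}{4\pi}\frac1{|x|}\to\frac{2L_m}{v}\int\frac{d\varphi}{2\pi},\qquad L_m=\ln\frac{m\sqrt v}{q_m}.
\end{equation}
At $x=0$ we have $e_1=\hat{\bf v}$ and $u_1^2=v^2$. Taking $\delta\Pi^{11}$ from Eq.~(\ref{smallx}),
\begin{equation}\label{mag}
\delta B^{\rm mag}_{\alpha\beta}=\frac23\,\C T\,b\,v\,L_m\int\frac{d\varphi}{2\pi}\,\hat q_\alpha\hat q_\beta\,(S_{vv}-S_{qq})
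=\C T\,b\,v\,L_m\Big(\frac12S_{vv}\delta_{\alpha\beta}-\frac16\hat S_{\alpha\beta}\Big).
\end{equation}
The coefficient of $L_m$ comes from the perturbative range $q_m^2\ll t\ll m^2v$ and does not depend on how the cutoff is imposed. The constant accompanying it does, and we do not determine it. The term vanishes as $v\to0$, so it does not affect Eq.~(\ref{slowB}).

\textit{Result.} Both $L$ and $L_m$ are of order $\ln(1/g)$. The logarithmic terms of the six structures are
\begin{align}
\delta A_\parallel&=-\tfrac12\,\C\,bL\,v\,(D-3E)\,S_{vv},&
\delta A_\alpha&=-\C\,bL\,v\,(1-v^2)E\,S_{\alpha v},\label{LLA}\\
\delta B_{\parallel\parallel}&=-\tfrac12\,\C T\,cL\,(D-3E)\,S_{vv},&
\delta B_{\alpha\parallel}&=-\C T\,cL\,(1-v^2)E\,S_{\alpha v},\label{LLB}
\end{align}
\begin{equation}\label{LLT}
\frac{\delta B_{\alpha\beta}}{\C T}=\Big[\frac{cL}{4}(1-v^2)(D-3E)+\frac{bv}{2}L_m\Big]S_{vv}\,\delta_{\alpha\beta}
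-\Big[\frac{cL}{4}(1-v^2)(D-E)+\frac{bv}{6}L_m\Big]\hat S_{\alpha\beta}.
\end{equation}
At this accuracy, and at every velocity, the equilibrium relation $A_i=B_{ij}v_j/T$ is replaced for the shear terms by
\begin{equation}\label{Ein}
\delta A_i=\frac bc\,\frac{\delta B_{ij}v_j}{T}.
\end{equation}
For $\chi\propto y^r$ the factor is $b/c=2/(2+r)$. It equals $2/3$ for the CE profile and $1/2$ for Grad's.

All Coulomb logarithms vanish as $v\to1$, while the magnetic one does not. The latter is absent with isotropic screening. For the CE profile at $v=4/5$, which is $p=5.6$ GeV for $M=4.2$ GeV, the two brackets in Eq.~(\ref{LLT}) are $0.14L+2L_m$ and $0.40L+0.67L_m$. The omitted logarithm in $\delta B_0$ thus has a coefficient about fourteen times that of the one usually kept.

The distribution of Refs.~\cite{Rom,BMT}, with anisotropy $\xi$ along $\hat{\bf z}$, corresponds to $\chi\propto y$, $bS_{ij}=-\xi(\hat z_i\hat z_j-\delta_{ij}/3)$ and $\psi=-\xi y/6$. For ${\bf v}\perp\hat{\bf z}$, Eqs.~(\ref{LLA}) and (\ref{bulkLL}) give $\delta A_\parallel=-\frac12\C L\,\xi v(D-E)$, in agreement with Eq.~(14) of Ref.~\cite{Rom}. The Coulomb logarithms in the diffusion tensor differ from those found there with the fluctuation-dissipation assumption, whose transverse anisotropy survives at $v=1$.

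Equation~(\ref{mag}) is closely related to the anomalous term of Refs.~\cite{Rom,BMT}. That term comes only from unstable directions of ${\bf q}$ and needs an assumed regulator. Equation~(\ref{mag}) is linear in $S_{ij}$ and includes stable directions on the same footing. For $\xi>0$, $v=1$ and $L_m=L$, its trace coincides with Eq.~(34) of Ref.~\cite{BMT}.

\subsection{Bulk viscous correction to drag and diffusion}

Let $b_\psi$ and $c_\psi$ be given by Eq.~(\ref{bc}) with $\chi\to\psi$. An isotropic perturbation only rescales $\Pi$ and $N$. Equations~(\ref{dA}) and (\ref{dB}) therefore hold with
\begin{equation}
\chi S_{kk}\to\psi,\qquad \delta\Pi^{IJ}\to b_\psi\,\mathrm{diag}(\Pi_0,-\Pi_1),\qquad \delta\nu^{IJ}\to c_\psi\,\mathrm{diag}(1,\tfrac12).
\end{equation}
Now $\delta\Pi^{11}$ vanishes at $x=0$, so there is no magnetic logarithm and all components are finite. The Coulomb logarithm has the same angular integrals as in equilibrium. At logarithmic accuracy,
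\begin{equation}\label{bulkLL}
\frac{\delta A}{A}=b_\psi,\qquad \frac{\delta B_0}{B_0}=\frac{\delta B_1}{B_1}=c_\psi .
\end{equation}
These ratios do not depend on momentum, in line with the nearly flat bulk curves of Ref.~\cite{SDN}.

For a slow quark, the expansions used above give
\begin{align}
\delta A_i&=\frac{\C}{3}v_i\left[\av{\frac{2\psi}{y}\Lg_0}+b_\psi(l-2)\right]
=\frac{2\C}{3}v_i\av{\frac{2\psi}{y}\Big(\ln\frac{2k}{m}-1\Big)},\\
\delta B&=\frac{\C T}{3}\Big[\av{(1+2\sigma_af^0)\psi(\Lg_0-1)}+c_\psi(l-1)-b_\psi\Big]
=\frac{2\C T}{3}\av{\Big(\frac{2\psi}{y}+\psi'\Big)\Big(\ln\frac{2k}{m}-1\Big)}.
\end{align}
As a check, $\psi=y\,\delta T/T$ is a change of temperature at fixed coupling. It gives $\delta A/A=2\,\delta T/T$ and $\delta B/B=3\,\delta T/T$, as dimensional analysis requires.

\subsection{Collisional energy loss of slow and fast quarks}

The energy lost per unit length is $A_\parallel$. Its shear correction has no logarithm as $v\to1$, so the constant decides the sign. We show that
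\begin{equation}\label{fast}
\lim_{v\to1}\delta A_i=-\frac{\C\,b}{6}\,S_{vv}\,\hat v_i .
\end{equation}
The limit is taken after $g\to0$, so it describes $1\ll\gamma\ll\min(1/g,\,M/T)$.

Consider first the soft term of Eq.~(\ref{dA}). Equations~(\ref{dPi}) and (\ref{W}) give $\delta\Pi^{IJ}=O(\sqrt{1-x^2})$ near $x=\pm1$, and $|u_I|\le\sqrt{1-x^2}$. The integrand is thus bounded by $(1-x^2)^{-1/2}$ times logarithms, uniformly in $v$, and we may set $v=1$ under the integral. Undoing the integral over $t$, with $Q^0=q_\parallel=\omega$ and $t=q_\perp^2$, gives
\begin{equation}
\delta A_i^{\rm soft}=g^2C_F\int_{q_\perp<\mu}\frac{d^2q_\perp\,d\omega}{(2\pi)^3}\,q_i\,\im Y(\omega),\qquad
Y=\sum_{I,J}\frac{u_Iu_J\,\delta\Pi^{IJ}}{(t+\Pi_I)(t+\Pi_J)}.
\end{equation}
We now apply the light-cone argument of Refs.~\cite{CH,GMT}. The function $Y$ is $G\,\delta\Pi\,G$ contracted twice with $(1,\hat{\bf v})$. At fixed ${\bf q}_\perp$, the equilibrium retarded propagator on the line $Q^0=q_\parallel=\omega$ is analytic for $\im\omega>0$ by causality~\cite{CH}. So is $\delta\Pi$, because its denominator in Eq.~(\ref{Pi}) is $K\cdot Q=k[\omega(1-\hat k_\parallel)-{\bf q}_\perp\cdot\hat{\bf k}]$. At large $|\omega|$ we have $1-x^2=t/(t+\omega^2)$, so $Y=O(|\omega|^{-3})$. Closing the contour in the upper half plane gives $\int Y\,d\omega=\int\omega Y\,d\omega=0$. The soft term therefore vanishes.

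In the hard term, let $z=\hat{\bf k}\cdot\hat{\bf v}$. The part of $a_i$ proportional to $1-v^2$ contributes $O(\gamma^{-2}\ln^2\gamma)$, which leaves $a_i\to\hat v_i$. Of $\Lg-1$, only $2\ln(1-z)$ survives the average with $S_{kk}$. Since $\frac12\int_{-1}^1P_2(z)\ln(1-z)\,dz=-\frac16$, Eq.~(\ref{fast}) follows.

For the CE profile the two limits are
\begin{equation}
\frac{\delta A_\parallel}{\C\,S_{vv}}\to
\begin{cases}\frac23\,v\,\big(\frac72-\Lambda\big),&v\to0,\\[2pt] -\frac56,&v\to1.\end{cases}
\end{equation}
By continuity, the correction changes sign at some velocity whenever $\Lambda<7/2$, which for three flavours means $m\gtrsim0.04\,T$. For $S_{vv}<0$ it lowers the drag at small momentum and raises it at large momentum. This is the pattern seen numerically in Ref.~\cite{SDN}, although the coupling used there is too large for a quantitative comparison. The mass enters only through $v$, so at this order the charm and bottom crossing momenta are in the ratio of the masses.

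\section{Conclusion}\label{Conclusion}

We have derived the first-order viscous corrections to heavy quark drag and diffusion at leading order in the coupling, with the same distribution function used for scattering, screening and noise. For a slow quark the results are in closed form and show that a fixed Debye mass misses terms of leading order. For a moving quark, four of the six shear structures are determined completely. The other two contain a magnetic logarithm, whose coefficient we have computed. The Einstein relation is violated at first order in the shear stress, so a viscous correction to diffusion cannot be obtained by applying it to the drag.

The results have three limitations. First, they are weak coupling results for elastic scattering. Corrections of relative order $g$ are large at realistic couplings even in equilibrium~\cite{CM}, and the radiative part of Ref.~\cite{SDN} is not improved here. Second, the constant accompanying $L_m$ needs nonperturbative input. Third, the results are linear response coefficients. Linearizing the magnetic propagator down to $q_m$ requires $|S|\ll q_m^2/m^2\sim g^2$. For larger shear the expansion holds only for $t\gg|S|m^2$, and the softer modes, some of which are unstable~\cite{RS03,HJG}, must be treated separately.

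\appendix

\section{Hard loop integrals}\label{AppA}

Let $z=\hat{\bf k}\cdot\hat{\bf q}$, and let $\phi$ be the azimuth of $\hat{\bf k}$ measured from $e_1$. Then $K\cdot Q=kq(x-z)$, and the components of $K/k$ along $e_0$ and $e_1$ are
\begin{equation}
\hat K^0=\frac{1-xz}{\sqrt{1-x^2}},\qquad \hat K^1=\sqrt{1-z^2}\cos\phi .
\end{equation}
The term $g^{\mu\nu}$ in Eq.~(\ref{Pi}) drops out because $S_{ij}$ is traceless. Equations~(\ref{Pi}), (\ref{N}) and (\ref{bc}) give
\begin{equation}
\delta\Pi^{IJ}=-\frac{bm^2}{2}(1-x^2)\int\frac{d\Omega_k}{4\pi}\frac{S_{kk}\hat K^I\hat K^J}{(x-z+i0)^2},\qquad
\delta\nu^{IJ}=\frac{c}{1-x^2}\int\frac{d\phi}{2\pi}\,S_{kk}\hat K^I\hat K^J\Big|_{z=x}.
\end{equation}
The averages over $\phi$ are
\begin{gather}
\overline{S_{kk}}=S_{qq}P_2(z),\qquad \overline{S_{kk}\cos\phi}=S_{q1}\,z\sqrt{1-z^2},\nonumber\\
\overline{S_{kk}\cos^2\phi}=\tfrac12S_{qq}P_2(z)+\tfrac18(1-z^2)(S_{11}-S_{22}).\label{phiav}
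\end{gather}
They give $\delta\nu^{IJ}$ directly. For $\delta\Pi^{IJ}$, define $\mathcal J[p]=\frac12\int_{-1}^1dz\,p(z)/(x-z+i0)$, so that the same integral with a squared denominator is $-d\mathcal J[p]/dx$. Subtracting $p(x)$ in the numerator and using $\mathcal J[1]=\Theta$, we find
\begin{equation}
(1-x^2)\mathcal J[P_2]=\mathcal J[(1-z^2)P_2]=W_0,\qquad
\sqrt{1-x^2}\,\mathcal J[z(1-z^2)]=W_1,\qquad \mathcal J[(1-z^2)^2]=W_2 .
\end{equation}
Writing $1-xz=(1-x^2)+x(x-z)$ in $\hat K^0$ then yields Eq.~(\ref{dPi}).

\section{Angular integrals for the Coulomb logarithm}\label{AppB}

Here $z=\hat{\bf k}\cdot\hat{\bf v}$. The components of Eq.~(\ref{kernels}) are
\begin{gather}
d_{\parallel\parallel}=\frac{1-z^2}{1-vz},\qquad d_{\alpha\parallel}=\hat k_\alpha\frac{v-z}{1-vz},\qquad
d_{\alpha\beta}=(1-vz)\delta_{\alpha\beta}-\frac{(1-v^2)\hat k_\alpha\hat k_\beta}{1-vz},\nonumber\\
a_i=d_{ij}v_j-\hat k_i .
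\end{gather}
The last relation proves Eq.~(\ref{Ein}), because $S_{kk}\hat k_i$ averages to zero and Eq.~(\ref{mag}) is purely transverse. As in Eq.~(\ref{phiav}), the azimuthal averages about ${\bf v}$ are
\begin{gather}
\overline{S_{kk}}=S_{vv}P_2(z),\qquad \overline{S_{kk}\hat k_\alpha}=z(1-z^2)S_{\alpha v},\nonumber\\
\overline{S_{kk}\hat k_\alpha\hat k_\beta}=\tfrac12(1-z^2)P_2(z)\,S_{vv}\delta_{\alpha\beta}+\tfrac14(1-z^2)^2\hat S_{\alpha\beta}.
\end{gather}
The term $(1-vz)\delta_{\alpha\beta}$ is orthogonal to $P_2$. All remaining integrals are of the form
\begin{equation}
\frac12\int_{-1}^1dz\,\frac{1-z^2}{1-vz}\,\{1,\ z,\ z^2\}=\{D,\ vE,\ E\}.
\end{equation}
Inserting them in $\delta A_i=\C\,bL\int\frac{d\Omega_k}{4\pi}S_{kk}a_i$ and $\delta B_{ij}=\C T\,cL\int\frac{d\Omega_k}{4\pi}S_{kk}d_{ij}$ gives the terms proportional to $L$ in Eqs.~(\ref{LLA})--(\ref{LLT}).

\end{document}
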